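# Self-normalized central limit theorems for high dimensional dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gaussian and bootstrap approximations on hyper-rectangles for coordinatewise self-normalized sums of high-dimensional time series. Each coordinate needs only a moment of some order above two, and the dimension $p$ may grow sub-exponentially in the sample size $n$. The results cover $\alpha$-mixing, $m$-dependent and physically dependent sequences, and answer a question of Chang, Chen and Wu (2024). The answer has a phase transition. If all correlations are at most $1-\delta$ in absolute value, the worst-case error is $n^{-\Theta(\delta)}$, so the approximation holds uniformly exactly when $\delta\log n\to\infty$. For independent data with third moments and fixed $\delta$, it holds on the optimal range $\log p=o(n^{1/3})$. With no restriction on the correlations, the squared maximum is approximated up to an additive term of order $\log p/\log n$, and this order cannot be reduced. A sign-flip bootstrap turns both results into valid tests.

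## 1. Introduction

Simultaneous inference on many means usually rests on the largest of many $t$-statistics. In finance, genomics and imaging, the underlying series are often heavy-tailed as well as dependent. It is therefore important to know when a long vector of $t$-statistics behaves like a Gaussian vector.

Let $X_1,\dots,X_n$ be centered random vectors in $\mathbb R^p$. Divide $\{1,\dots,n\}$ into $L$ consecutive blocks with lengths between $b$ and $2b$, and let $Y_l$ be the sum of the $X_t$ over block $l$. For independent data we use blocks of length one. Define $T=(T_1,\dots,T_p)^\top$ by
$$T_j=\frac{\sum_{t=1}^nX_{t,j}}{(\sum_{l=1}^LY_{l,j}^2)^{1/2}},\qquad 0/0:=0 .$$
For equal blocks, $T_j$ is an increasing function of the batch-means $t$-statistic. Let $R$ be the correlation matrix of $\sum_tX_t$ and $G\sim N(0,R)$. We study
$$\rho_n=\sup_{A\in\mathcal A^{\rm re}}|\mathbb P(T\in A)-\mathbb P(G\in A)|,$$
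where $\mathcal A^{\rm re}$ is the class of hyper-rectangles.

For sums that are not self-normalized, the theory of Chernozhukov, Chetverikov and Kato (2013, 2017) now gives nearly $n^{-1/2}$ rates for independent data with arbitrary covariance (Chernozhukov et al., 2026; Lopes and Masini, 2026). Dependent data are treated by Zhang and Wu (2017), Bong, Kuchibhotla and Rinaldo (2023) and Chang, Chen and Wu (2024). These results need light tails, moments of $\max_j|X_{t,j}|$, or a polynomially growing dimension. Some such condition is unavoidable: with only $q$ moments for each coordinate, the approximation can fail once $p$ exceeds about $n^{q/2-1}$ (Zhang and Wu, 2017; Kock and Preinerstorfer, 2024).

A single self-normalized sum has Gaussian tails over a wide range under a third moment (Jing, Shao and Wang, 2003; Chen et al., 2016). Chang, Chen and Wu (2024, Section 2.1.1) accordingly proposed the Gaussian approximation of self-normalized high-dimensional time series as an open problem.

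Existing results leave this problem open even for independent observations. Marginal tail estimates give Bonferroni-type calibrations (Fan, Hall and Yao, 2007; Chernozhukov, Chetverikov and Kato, 2019). Das (2024) assumes independent coordinates. Chang, Takatsu, Urban and Kuchibhotla (2025) allow dependent coordinates, but use moments of the largest one. Resende (2024) and Kock and Preinerstorfer (2025) replace the statistic by a trimmed or winsorized mean. In the negative direction, examples due to Wu, reported in arXiv:2612.11551, show that the approximation can fail when pairwise correlations tend to one.

We give an answer under coordinatewise moment conditions alone. It depends on $R$ only through
$$d(\delta)=\max_{j}\#\{k:|R_{jk}|>1-\delta\},\qquad 0<\delta\le1,$$
the largest number of near copies of a coordinate, counting the coordinate itself. Our contributions are as follows.

1. We bound $\rho_n$ under $\alpha$-mixing, $m$-dependence and physical dependence, with $\log p$ allowed to grow like a power of $n$.
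2. For independent data with third moments, we show that the requirements on $\delta$ and $\log p$ are sharp, and that the requirement on $d(\delta)$ is sharp up to logarithms.
3. For arbitrary $R$, we find the exact order of the correction needed by the Gaussian critical value.
4. We prove that the sign-flip bootstrap is valid without symmetry, truncation or covariance estimation.

Section 2 states the approximation results, Section 3 treats the bootstrap, and Section 4 gives applications. The proofs are in Section 5.

## 2. High-dimensional central limit theorems

We write $|\cdot|_\infty$ for the largest absolute entry of a vector or matrix, and $\|\cdot\|_q$ for the $L^q$ norm. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

### 2.1. High-dimensional CLT for hyper-rectangles

Put $\sigma_j^2=\sum_l\mathbb EY_{l,j}^2>0$ and $\xi_{l,j}=Y_{l,j}/\sigma_j$. Then
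$$\mathbb E\xi_l=0,\qquad \sum_l\mathbb E\xi_{l,j}^2=1,\qquad T_j=\frac{\sum_l\xi_{l,j}}{(\sum_l\xi_{l,j}^2)^{1/2}}.\tag{1}$$
Theorems 1, 4 and 5 hold for every array satisfying (1) and every correlation matrix $R$.

Let $x=\{\log(4pL)\}^{1/2}$ and
$$\eta=\sum_l\max_j\mathbb E\{(x\xi_{l,j})^2\wedge|x\xi_{l,j}|^3\}+x^2\sum_{l\ge2}|{\rm Cov}(\xi_{l-1},\xi_l)|_\infty+x^2\Big|R-\sum_l{\rm Cov}(\xi_l)\Big|_\infty .$$
The maximum over $j$ is taken outside the expectation.

Let $\mathcal F_l=\sigma(\xi_1,\dots,\xi_l)$, trivial for $l\le0$. Following Dedecker and Doukhan (2003), we measure dependence by
$$\vartheta=\sup\mathbb E\big|\mathbb E\{g(\xi_{l,j},\xi_{l',k})\mid\mathcal F_{l-2}\}-\mathbb Eg(\xi_{l,j},\xi_{l',k})\big| .$$
The supremum is over $l$, $l'\in\{l,l+1\}$, $j$, $k$ and all 1-Lipschitz functions $g:\mathbb R^2\to[-1,1]$.

**Theorem 1** (Gaussian approximation for self-normalized sums). *Let $\delta\in(0,1]$, $d=d(\delta)$ and $\Delta=d\log^3(ed)\,\eta$. Then*
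$$\rho_n\le C\Delta^{\delta/96}+C(pL)^4\vartheta.\tag{2}$$

For independent data, $\vartheta$ and the last two terms of $\eta$ vanish. Since $z^2\wedge|z|^3\le|z|^q$ for $2<q\le3$, we obtain the following.

**Corollary 1** (Independent sequence). *Let the $X_t$ be independent, with $\|X_{t,j}\|_q\le B$ for some $q\in(2,3]$ and $n^{-1}\sum_t\mathbb EX_{t,j}^2\ge1$. Then*
$$\rho_n\le C\bigg[d\log^3(ed)\,\frac{B^q\{\log(4pn)\}^{q/2}}{n^{q/2-1}}\bigg]^{\delta/96}.$$

**Remark 1.** The condition on $R$ is mild. We have $d(\delta)=1$ if $\lambda_{\min}(R)\ge\delta$, and $d(1/2)\le4\lambda_{\max}(R)$ always. Singular matrices, strong common factors and polynomially many duplicates of each coordinate are allowed. Pairwise correlation gaps also appear in Chernozhukov et al. (2026), where they serve to sharpen a logarithmic factor. Here they decide whether the approximation holds at all.

### 2.2. $\alpha$-mixing, $m$-dependent and physically dependent sequences

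Fix $q\in(2,3]$ and positive constants $K_1,K_2,K_3,\gamma$. Stationarity is not assumed.

**Condition 1** (Non-degeneracy). ${\rm Var}(n^{-1/2}\sum_tX_{t,j})\ge K_3$ for every $j$.

**Condition 2** (Moments and dependence). One of the following holds.

- (a) The strong mixing coefficients satisfy $\alpha_n(k)\le K_1\exp(-K_2k^\gamma)$, and $\max_{t,j}\|X_{t,j}\|_{q'}\le K_1$ for some $q'>q$.
- (b) The sequence is $m$-dependent for a fixed $m$, and $\max_{t,j}\|X_{t,j}\|_q\le K_1$. In this case put $\gamma=\infty$.
- (c) $X_t=f_t(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. innovations, and $\Theta_k:=\max_j\sum_{i\ge k}\theta_{i,j}\le K_1\exp(-K_2k^\gamma)$ for $k\ge0$. Here $\theta_{i,j}=\sup_t\|X_{t,j}-X_{t,j,\{i\}}\|_q$, and $X_{t,\{i\}}$ is $X_t$ with $\varepsilon_{t-i}$ replaced by an independent copy (Wu, 2005).

**Theorem 2** (Gaussian approximation for time series). *Assume Conditions 1 and 2. There is a constant $C$, depending only on the constants in these conditions, such that for $b\ge C\{\log(4pn)\}^{1/\gamma}$,*
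$$\eta\le C\eta_n,\qquad (pL)^4\vartheta\le C/n,\qquad\text{where}\quad\eta_n=x^q(b/n)^{q/2-1}+x^2/b .$$
*Consequently, $\rho_n\le C\{d\log^3(ed)\,\eta_n\}^{\delta/96}$.*

**Remark 2** (Comparison with existing results). Let $\delta$ be fixed, $d$ bounded and $\gamma\ge1$, and let $b/\log(pn)$ diverge slowly. Then $\rho_n\to0$ whenever $\log p=o\{n^{(q-2)/(2q-2)}\}$, which reads $\log p=o(n^{1/4})$ for $q=3$. For unnormalized sums, Chang, Chen and Wu (2024) need sub-exponential tails, together with $\log p=o(n^{2/21})$ under geometric mixing or $\log p=o(n^{1/7})$ under $m$-dependence. They place no condition on $R$. The next subsection shows that some condition is necessary under finite moments.

### 2.3. Sharpness

Let $\mathcal P(p,\delta)$ be the class of centered laws on $\mathbb R^p$ with $\mathbb EX_j^2\ge1$, $\|X_j\|_3\le3$ and $|R_{jk}|\le1-\delta$ for $j\ne k$. In this subsection the data are i.i.d.

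**Theorem 3** (Phase transition).

*(i) For all large $n$, all $n\le p\le\exp(n^{1/4})$ and all $\delta\in(0,1/2]$,*
$$cn^{-4\delta}\le\sup_{\mathcal P(p,\delta)}\rho_n\le Cn^{-c\delta}.$$
*Thus the Gaussian approximation holds uniformly if and only if $\delta\log n\to\infty$.*

*(ii) Let $0\le\delta\le1/(8\log n)$, $\log p/\log n\to\infty$ and $\log p\le n^{1/4}$. There are laws in $\mathcal P(p,\delta)$ under which, with probability tending to one,*
$$|T|_\infty^2\ge0.3\,\frac{\log p}{\log n},\qquad |G|_\infty^2\le0.26\,\frac{\log p}{\log n}.$$

*(iii) For $p=\lceil\sqrt n\rceil$, there are laws in $\mathcal P(p,0)$ with $\liminf\rho_n\ge1/5$.*

In (ii), the Gaussian-calibrated maximum test rejects a true null hypothesis with probability tending to one. Part (iii) shows that the range of $d$ in Corollary 1 with $q=3$ is optimal up to logarithms.

The range $\log p=o(n^{1/3})$ is optimal even for $R=I$. For an i.i.d. standardized coordinate with finite fourth moment and $t=an^{1/6}$, Wang (2005) shows that
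$$\mathbb P(T_1>t)/\{1-\Phi(t)\}\to\exp(-a^3\mathbb EX^3/3).$$
With $p=\lceil1/\{1-\Phi(t)\}\rceil$ independent skewed coordinates, $\rho_n$ therefore stays away from zero.

**Remark 3.** The factor $\delta$ in the exponent comes from rectangles of small probability. If $\delta\log(1/\Delta)\ge C$ and $\mathbb P(G\in A)\ge2\Delta^{\delta/96}$, the proof bounds the error on $A$ by $C\Delta^{1/6}+C(pL)^4\vartheta$. We do not claim that the constants $1/96$ and $1/6$, or the range in Remark 2, are optimal.

### 2.4. Arbitrary correlation

**Theorem 4** (Approximation without structural assumptions). *There is a universal constant $C_1$ with the following property. Let $\eta\le1/C_1$ and $\kappa=C_1x^2/\log(1/\eta)$. For every $R$ and every $t\ge0$,*
$$\mathbb P(|T|_\infty^2\le t^2+\kappa)\ge\mathbb P(|G|_\infty\le t)-C\eta^{1/4}-C(pL)^4\vartheta,$$
$$\mathbb P(|T|_\infty\le t)\le\mathbb P(|G|_\infty^2\le t^2+\kappa)+C\eta^{1/4}+C(pL)^4\vartheta.$$

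When $\eta$ is polynomially small in $n$, we have $\kappa=O\{\log(pn)/\log n\}$. By Theorem 3(ii), this order cannot be improved. For comparison, the squared Bonferroni critical value is about $2\log p$, however strongly the coordinates are dependent.

## 3. Sign-flip bootstrap

Let $e_1,\dots,e_L$ be independent uniform signs, independent of the data, and put
$$T_j^*=\frac{\sum_le_lY_{l,j}}{(\sum_lY_{l,j}^2)^{1/2}} .$$
For $\tau\in(0,1)$, let $\hat c$ be the $(1-\tau)$-quantile of $|T^*|_\infty$ given the data.

**Theorem 5** (Validity of the bootstrap).

*(i) If $\bar\rho$ denotes the right side of (2), then $|\mathbb P(|T|_\infty>\hat c)-\tau|\le C\bar\rho^{1/3}$.*

*(ii) If $\eta\to0$ and $(pL)^4\vartheta\to0$, then for arbitrary $R$,*
$$\limsup\mathbb P(|T|_\infty^2>\hat c^2+2\kappa)\le\tau .$$

The procedure in (i) has no tuning parameter apart from the block length. When $\eta$ is polynomially small, $2\kappa$ in (ii) may be replaced by any sequence of larger order than $\log(pn)/\log n$.

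## 4. Applications

**Testing a mean vector.** To test that the data have common mean $\theta_0$, apply Theorem 5 to $X_t-\theta_0$. Under the conditions of Remark 2, the test has asymptotic level $\tau$. The values $\theta_0$ that are not rejected form a confidence region with asymptotic coverage $1-\tau$.

**White noise and covariance matrices.** Let $\{\varepsilon_t\}$ be a centered, geometrically $\alpha$-mixing vector series. To test that its first $K$ autocovariance matrices vanish, with $K$ fixed, let $X_t$ collect the products $\varepsilon_{t+k,i}\varepsilon_{t,j}$ for $1\le k\le K$. To test that its covariance matrix is $\Sigma_0$, use $\varepsilon_{t,i}\varepsilon_{t,j}-\Sigma_{0,ij}$ for $i\le j$. In both cases Condition 2(a) holds once the coordinates of $\varepsilon_t$ have bounded moments of some order above four. Under Condition 1, Theorems 2 and 5 then allow sub-exponentially many coordinates.

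## 5. Proofs

We clip the summands and compare logarithms of exponential sums by Lindeberg's method, as in Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013). We use these sums at much smaller slopes than is usual, and we let them also record the clipped entries and the denominators. This shows that the few coordinates near the boundary of a rectangle contain no outlier. Self-normalization limits how far outliers can move the other coordinates.

### 5.1. Auxiliary lemmas

Fix $\lambda\ge3$ and put
$$\beta=\lambda x,\qquad \mathcal E=\lambda^3\eta+Lp^2\beta\vartheta .$$
Let $\bar\xi_{l,j}$ be the point of $[-1/\beta,1/\beta]$ nearest to $\xi_{l,j}$, and let $\chi_{l,j}=|\beta\bar\xi_{l,j}|^3$. Define
$$S_j=\sum_l\bar\xi_{l,j},\quad Q_j=\beta^2\Big(\sum_l\bar\xi_{l,j}^2-1\Big),\quad N_j=\sum_l\chi_{l,j},\quad D_j=N_j+|Q_j| .$$
Call $j$ *regular* if $D_j<1$. We also use negative indices, with $(T_{-j},S_{-j},G_{-j})=-(T_j,S_j,G_j)$ and $D_{-j}=D_j$.

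For $0<t\le1$ we have $z^2\le t^2+(z^2\wedge|z|^3)/t$. Taking $t=(2L)^{-1/2}$ and using (1) gives
$$\eta\ge(8L)^{-1/2}.\tag{3}$$

The first lemma is deterministic. Its treatment of large summands follows Jing, Shao and Wang (2003).

**Lemma 1.** *(i) If $j$ is regular and $|u|\le\beta$, then*
$$S_j-u\le-1/\beta\ \Longrightarrow\ T_j\le u\ \Longrightarrow\ S_j-u\le1/\beta .$$
*(ii) If $0<u\le\beta$ and $T_j>u$, then $D_j\ge u^2$ or $u(S_j-u)\ge-3D_j$.*

*Proof.* (i) Since $N_j<1$, no entry is clipped. Hence $T_j=S_j/V^{1/2}$ with $|V-1|<\beta^{-2}$, and $|uV^{1/2}-u|\le1/\beta$.

(ii) Suppose $D_j<u^2$, and let $k\le N_j$ be the number of clipped entries. Let $(S^0,V^0)$ be the sum and the sum of squares of the unclipped entries. Let $(S^1,V^1)$ be the same for the original values of the clipped entries. By the Cauchy–Schwarz inequality, $S^1\le(kV^1)^{1/2}$ and
$$S^0+S^1>u(V^0+V^1)^{1/2}\ge\{(u^2-k)V^0\}^{1/2}+(kV^1)^{1/2}.$$
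Therefore
$$S^0\ge u(1-k/u^2)\min(V^0,1)\ge u(1-k/u^2-|V^0-1|).$$
Now use $|V^0-1|\le D_j/\beta^2$, $S_j\ge S^0-k/\beta$ and $u\le\beta$. $\square$

For $\Lambda\ge2$, an *exponential sum of order $\Lambda$* is a variable
$$Z=\sum_k\omega_k\exp\{a_k\beta S_{j(k)}+a_k'Q_{j(k)}+a_k''N_{j(k)}\}$$
with at most $8p$ terms and deterministic $j(k)\in\{1,\dots,p\}$, $\omega_k>0$, $|a_k|\le2$ and $|a_k'|,|a_k''|\le\Lambda$. Negative indices are absorbed in the sign of $a_k$. The *Gaussian version* of $Z$ is
$$\tilde Z=\sum_k\omega_k\exp\{a_k\beta G_{j(k)}\}.$$

**Lemma 2.** *Let $\mathbf Z$ be a vector of at most four exponential sums of order $\Lambda$. Suppose $|\Psi|\le1$ and the derivatives of $\Psi$ up to order three are bounded by a universal constant. Then, for a universal constant $C_2$,*
$$|\mathbb E\Psi(\log\mathbf Z)-\mathbb E\Psi(\log\tilde{\mathbf Z})|\le e^{C_2\Lambda}\mathcal E .$$

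*Proof.* We may assume $\lambda^3\eta\le1$. Set $\xi_l=0$ for $l\le0$, and put
$$m_l=\max_j\mathbb E\{(\beta\xi_{l,j})^2\wedge|\beta\xi_{l,j}|^3\},\qquad s_{l,j}=\mathbb E(\beta\xi_{l,j})^2 .$$
Then $m_l\le1$, $\mathbb E\chi_{l,j}\le m_l$ and $s_{l,j}\le2m_l^{2/3}$.

*Moments of the increments.* Let $k$ run over the terms of all the sums, and write $j=j(k)$, $j'=j(k')$. The $k$-th exponent equals $\sum_l\zeta_{l,k}$, where
$$\zeta_{l,k}=a_k\beta\bar\xi_{l,j}+a_k'(\beta^2\bar\xi_{l,j}^2-s_{l,j})+a_k''\chi_{l,j}.$$
We have $|\zeta_{l,k}|\le C\Lambda$ and $|\zeta_{l,k}-a_k\beta\bar\xi_{l,j}|\le C\Lambda(\chi_{l,j}+m_l)^{2/3}$. Clipping changes $\mathbb E\beta\xi_{l,j}=0$ by at most $m_l$. It changes $\mathbb E\beta^2\xi_{l,j}\xi_{l',j'}$ by at most $m_l+m_{l'}$, because
$$|\xi\xi'-\bar\xi\bar\xi'|\le\xi^2I(|\beta\xi|>1)+\xi'^2I(|\beta\xi'|>1).$$
Hölder's inequality now gives
$$|\mathbb E\zeta_{l,k}|+\mathbb E|\zeta_{l,k}|^3\le C\Lambda^3m_l,\qquad|\mathbb E\zeta_{l,k}\zeta_{l',k'}-a_ka_{k'}\beta^2\mathbb E\xi_{l,j}\xi_{l',j'}|\le C\Lambda^2(m_l+m_{l'}).\tag{4}$$
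Let $g_l\sim N(0,{\rm Cov}\,\xi_l)$ be independent of each other and of the data, and put $\tilde\zeta_{l,k}=a_k\beta g_{l,j}$.

*Derivatives.* Write $\Psi(\log\mathbf Z)=f(y)$, where $y$ is the vector of exponents. Let $\pi_k(y)$ be the share of the $k$-th term in its own sum. The derivatives of the logarithm of a sum are cumulants under these weights. Hence
$$\sum_k|\partial_kf|+\sum_{k,k'}|\partial_{kk'}f|\le C,\qquad|\nabla^3f(y)[z,z',z'']|\le C\sum_k\pi_k(y)(|z_k|^3+|z_k'|^3+|z_k''|^3).\tag{5}$$
By Jensen's inequality,
$$\pi_k(y+z)\le\pi_k(y)\exp\Big\{z_k-\sum_{k'}\pi_{k'}(y)z_{k'}\Big\},$$
where $k'$ runs over the terms of the same sum as $k$. The coordinates of $\tilde\zeta_l$ are Gaussian with standard deviations at most $Cm_l^{1/3}$. So, for $t\in[0,1]$,
$$\pi_k(y+z)\le e^{2|z|_\infty}\pi_k(y),\qquad\mathbb E\{\pi_k(y+t\tilde\zeta_l)|\tilde\zeta_{l,k}|^3\}\le Cm_l\pi_k(y).\tag{6}$$

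*Replacement.* Fix $l$, and put $y_h=\sum_{i\le h}\zeta_i+\sum_{i>l}\tilde\zeta_i$ for $h\le l$. Let $\tilde{\mathbb E}$ integrate over $g_l$ only. Taylor's formula, (5) and (6) give
$$f(y_l)-f(y_{l-1})=\nabla f(y_{l-2})[\zeta_l]+\nabla^2f(y_{l-3})[\zeta_{l-1}+\zeta_l/2,\ \zeta_l]+O(\mathcal R),$$
$$\tilde{\mathbb E}f(y_{l-1}+\tilde\zeta_l)-f(y_{l-1})=\tfrac12\tilde{\mathbb E}\nabla^2f(y_{l-3})[\tilde\zeta_l,\tilde\zeta_l]+O(\mathcal R),$$
where
$$\mathcal R=e^{C\Lambda}\Big\{m_l+\sum_k\pi_k(y_{l-4})\sum_{h=l-2}^l|\zeta_{h,k}|^3\Big\}.$$

Consider any of the factors $\zeta_{l,k}$, $\zeta_{l-1,k}\zeta_{l,k'}$, $\zeta_{l,k}\zeta_{l,k'}$ and $|\zeta_{h,k}|^3$ above, and let $i$ be its earliest time index. Its coefficient is bounded and depends on the data only through $\mathcal F_{i-2}$. The factor is a function of at most two entries of the array. It is bounded by $C\Lambda^3$ and has Lipschitz constant at most $C\Lambda^3\beta$.

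There are at most $Cp^2$ such factors. Replacing them by their means therefore changes the expectations by at most $e^{C\Lambda}p^2\beta\vartheta$. By (4) and (5),
$$|\mathbb Ef(y_l)-\mathbb Ef(y_{l-1}+\tilde\zeta_l)|\le e^{C\Lambda}\{m_{l-2}+m_{l-1}+m_l+\beta^2|{\rm Cov}(\xi_{l-1},\xi_l)|_\infty+p^2\beta\vartheta\}.$$
Sum over $l$. Finally, Gaussian interpolation and (5) replace $\sum_lg_l$ by $G$ at cost $C\beta^2|R-\sum_l{\rm Cov}(\xi_l)|_\infty$. The total is at most $e^{C\Lambda}\mathcal E$. $\square$

The next lemma shows that irregular coordinates carry little weight, even after an exponential reward.

**Lemma 3.** *Let $Z=\sum_k\omega_k\exp\{a_k\beta S_{j(k)}\}$ have at most $4p$ terms, with $|a_k|\le2$. For $\Lambda\ge2$ put*
$$U(Z,\Lambda)=Z^{-1}\sum_{k:\,D_{j(k)}\ge1}\omega_k\exp\{a_k\beta S_{j(k)}+\Lambda D_{j(k)}\}.$$
*Then $\mathbb P\{U(Z,\Lambda)\ge\epsilon\}\le8e^{C_2\Lambda}\mathcal E/\epsilon$ for $0<\epsilon\le1$.*

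*Proof.* Obtain $Z^+$ from $Z$ by multiplying the $k$-th term by $e^{\Lambda N_j}\cosh(\Lambda Q_j)$, where $j=j(k)$. This factor is at least $\max(1,e^{\Lambda D_j}/2)$. Hence $Z^+/Z\ge1+U/4$.

Both $Z^+$ and $Z$ are exponential sums of order $\Lambda$, and they have the same Gaussian version. Lemma 2 gives
$$\mathbb E\tanh(\log Z^+-\log Z)\le e^{C_2\Lambda}\mathcal E .$$
Since $\tanh\log(1+s)\ge\min(s,1)/2$ for $s\ge0$, Markov's inequality finishes the proof. $\square$

The last lemma counts the near-maximizers of a Gaussian vector. See Ding, Eldan and Zhai (2015) for related questions.

**Lemma 4.** *Let $\mathcal J\subset\{\pm1,\dots,\pm p\}$ and $M=\max_{j\in\mathcal J}(G_j-u_j)$. Suppose $v\ge1$ and $\mathbb EM\le v$. Put $w_j=\max(u_j,v)$, $\lambda_0=4/\delta$ and*
$$\mathcal N=\sum_{j\in\mathcal J}\exp\{\lambda_0w_j(G_j-u_j-M)\}.$$
*Then $\mathbb E\mathcal N\le6d$ and $\sum_{j\in\mathcal J}\exp(-2\lambda_0w_j^2)\le6d$.*

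*Proof.* Call $j$ and $k$ neighbors if ${\rm Cov}(G_j,G_k)>1-\delta$. Each index has at most $d$ neighbors. Let $A_j$ be the event that $G_j-u_j>G_k-u_k$ for every non-neighbor $k\in\mathcal J$ of $j$. If $A_j$ and $A_k$ both occur, then $j$ and $k$ are neighbors. So at most $d$ of these events occur together.

For $\theta>0$, shift $G$ by $\theta\,{\rm Cov}(G,G_j)$. This raises $G_j$ by $\theta$ and each non-neighbor by at most $(1-\delta)\theta$. It therefore maps $\{G_j-u_j>M-\delta\theta\}$ into $A_j$. By the Cameron–Martin formula,
$$\mathbb P(G_j-u_j>M-\delta\theta)\le\mathbb E\{I(A_j)e^{\theta G_j-\theta^2/2}\}.$$

Put $W=M-\mathbb EM$, so that $G_j\le2w_j+W$. Integrate the last display against $4w_je^{-4w_j\theta}\,d\theta$. The $j$-th term of $\mathcal N$ then has mean at most
$$\mathbb E\Big\{I(A_j)\int_0^\infty4w_je^{-2w_j\theta+\theta W-\theta^2/2}\,d\theta\Big\}.$$
Splitting the integral at $\theta=1$ and using $w_j\ge1$, we bound it by
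$$2(1+e^W)+\frac4e\int_1^\infty e^{-\theta+\theta W-\theta^2/2}\,d\theta .$$
This does not depend on $j$. Its mean is less than $6$, because Gaussian concentration gives $\mathbb Ee^{\theta W}\le e^{\theta^2/2}$. Summing over $j$ proves the first claim.

By Jensen's inequality, the $j$-th term of $\mathcal N$ has mean at least $\exp\{-\lambda_0w_j(u_j+\mathbb EM)\}\ge\exp(-2\lambda_0w_j^2)$. This proves the second claim. $\square$

### 5.2. Proof of Theorem 1

Put $\ell=\log(1/\Delta)$. We may assume $\delta\ell\ge C_0$ for a large universal constant $C_0$, since otherwise (2) is trivial. Choose
$$r=\Delta^{1/6},\qquad\lambda=r^{-1}\log(ed/r),\qquad v^2=\delta\ell/48,\qquad\lambda_0=4/\delta .$$
Then $e^{2\lambda_0v^2}=1/r$ and $e^{-v^2/2}=\Delta^{\delta/96}$. By (3) and the choice of $C_0$,
$$1\le v\le x,\qquad\lambda\ge2\lambda_0,\qquad e^{3C_2\lambda_0}\le r^{-1/2}.$$
Moreover $\lambda^3\eta\le r^3\log^3(e/r)/d$, and $1/r\le CL^{1/12}$ by (3). Hence
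$$\mathcal E':=(d/r)\,e^{3C_2\lambda_0}\mathcal E\le Cr+C(pL)^4\vartheta.\tag{7}$$

**Step 1: reduction of the thresholds.** Write a rectangle event as $\{T\le u\}=\{T_j\le u_j,\ j\in\mathcal J\}$, using signed indices. It lies between two events of the same kind. One lowers to $2x$ all thresholds above $2x$, and the other deletes those constraints. Their Gaussian probabilities differ by at most $2pe^{-2x^2}\le\Delta$. We may therefore assume $u_j\le2x$ for all $j$.

Let $M$ be as in Lemma 4. If $\mathbb EM>v$, replace each $u_j$ by $\min(u_j+s,2x)$, with $s$ chosen so that $\mathbb EM=v$. This is possible because $\mathbb E|G|_\infty\le2x$. By Gaussian concentration, the enlarged rectangle has Gaussian probability at most $e^{-v^2/2}$. Both probabilities of the original rectangle are then at most $\Delta^{\delta/96}$ plus the approximation error on the enlarged one.

It thus suffices to bound the error by $Cr+C\mathcal E'$ when $u_j\le2x$ and $\mathbb EM\le v$. In that case $u_j\ge-v$, so $|u_j|\le\beta$. Also $\lambda_0w_j\le\beta$. Define
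$$Z_i=\sum_{j\in\mathcal J}e^{i\beta(S_j-u_j)}\quad(i=1,2),\qquad H=\sum_{j\in\mathcal J}\big\{e^{\lambda_0w_j(S_j-u_j)}+e^{-2\lambda_0(w_j^2-v^2)}\big\},$$
and put $a=\beta^{-1}\log(2e^2d/r)$.

Lemma 4 gives $\mathbb P(\mathcal N>d/r)\le6r$, and shows that the deterministic terms of $H$ add up to at most $6d/r$. Since $\lambda_0w_j\le\beta$, we also have $\tilde Z_1\le e^{\beta M}\mathcal N$. Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1) gives
$$\mathbb P(|M|\le a)\le Cax\le Cr.\tag{8}$$

**Step 2: lower bound.** If $Z_1\le e^{-1}$, then Lemma 1(i) shows that every regular $j$ satisfies $T_j\le u_j$.

Suppose an irregular $j$ has $T_j>u_j$. We claim that one of its two terms in $H$, multiplied by $e^{3\lambda_0D_j}$, is at least one. If $u_j\le v$, its second term equals one. If $u_j>v$, then $w_j=u_j$ and the claim follows from Lemma 1(ii). Hence $H\cdot U(H,3\lambda_0)\ge1$.

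By Lemma 3, and then Lemma 2 applied to a smooth function between two indicators,
$$\mathbb P(T\le u)\ge\mathbb P(Z_1\le e^{-1},\,H\le7ed/r)-C\mathcal E'\ge\mathbb P(\tilde Z_1\le e^{-2},\,\tilde H\le7d/r)-C\mathcal E'.$$
The last event contains $\{M\le-a,\ \mathcal N\le d/r\}$. By (8),
$$\mathbb P(T\le u)\ge\mathbb P(M\le0)-Cr-C\mathcal E'.$$

**Step 3: upper bound.** If $T\le u$, then $e^{\beta(S_j-u_j)}\le e$ for every regular $j$, by Lemma 1(i). Hence $Z_2\le eZ_1+U(Z_2,2)Z_2$, and so
$$\{T\le u\}\subset\{Z_2\le2eZ_1\}\cup\{U(Z_2,2)\ge1/2\}.\tag{9}$$
Lemmas 2 and 3 give
$$\mathbb P(T\le u)\le\mathbb P(\tilde Z_2\le2e^2\tilde Z_1)+C\mathcal E'.$$
On the last event, $e^{2\beta M}\le2e^2e^{\beta M}\mathcal N$. So either $M\le a$ or $\mathcal N>d/r$. By (8),
$$\mathbb P(T\le u)\le\mathbb P(M\le0)+Cr+C\mathcal E'.$$

Together with (7), this proves (2). If $\mathbb P(G\in A)\ge2\Delta^{\delta/96}$, the enlargement in Step 1 is never needed, which proves Remark 3. $\square$

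### 5.3. Proof of Theorem 2

Constants here depend on Conditions 1 and 2. Put $\Gamma_k=\max_{t,j,j'}|{\rm Cov}(X_{t,j},X_{t+k,j'})|$. In all three cases,
$$\sum_kk\Gamma_k\le C,\qquad\|Y_{l,j}\|_q\le C\sqrt b .$$
In case (a), these follow from Davydov's (1968) covariance inequality and the Rosenthal inequality of Rio (2017, Theorem 6.3). In case (b), split each block into $m+1$ independent subsequences and apply Rosenthal's inequality. In case (c), the martingale decomposition gives $\Gamma_k\le\Theta_0\Theta_k$ and $\|Y_{l,j}\|_q\le C\sqrt b\,\Theta_0$ (Wu, 2007).

At most $kL$ pairs $(t,t+k)$ lie in different blocks. Hence
$$\sum_l|{\rm Cov}(Y_{l-1},Y_l)|_\infty+\Big|{\rm Cov}\Big(\sum_tX_t\Big)-\sum_l{\rm Cov}(Y_l)\Big|_\infty\le CL\le Cn/b .$$
For large $b$, Condition 1 then gives $\sigma_j^2\asymp n$. The last two terms of $\eta$ are at most $Cx^2/b$, and the first is at most $CLx^q(b/n)^{q/2}$. Thus $\eta\le C\eta_n$.

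Blocks $l-2$ and $l$ are separated by at least $b$ observations. So $\vartheta\le4\alpha_n(b)$ in case (a), and $\vartheta=0$ in case (b). In case (c), replace all innovations up to the end of block $l-2$ by independent copies. This changes each $X_{t,j}$ in blocks $l$ and $l+1$ by at most $2\Theta_b$ in $L^2$, so $\vartheta\le C\sqrt n\,\Theta_b$.

The lower bound on $b$ now gives $(pL)^4\vartheta\le C/n$. By (3), this term is absorbed into the first term of (2). $\square$

### 5.4. Proof of Theorem 3

The upper bound in (i) is Corollary 1 with $d=1$. For the lower bounds, take
$$X_{t,j}=\sqrt{1-\delta}\,W_{t,0}+\sqrt\delta\,W_{t,j}+a(B_{t,j}-a^{-3}).$$
Here the $W$'s are standard normal, the $B$'s are Bernoulli with mean $a^{-3}$, and all are independent. This law belongs to $\mathcal P(p,\delta)$.

With $\epsilon=a^{-1}(1-a^{-3})$ and $\delta'=(\delta+\epsilon)/(1+\epsilon)$, we can write
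$$G_j=\sqrt{1-\delta'}\,W_0+\sqrt{\delta'}\,W_j,$$
where $W_0,\dots,W_p$ are independent standard normal. Let $K_j=\sum_tB_{t,j}$. Then
$$\sum_tX_{t,j}=\sqrt n\,V_j+aK_j-n/a^2,$$
where each $V_j$ is standard normal and the $V$'s are independent of the $K$'s.

(i) Take $a=n^{3/5}$ and $p=n$. For larger $p$, append independent standard normal coordinates and leave them unconstrained. Some $K_j$ is positive except with probability $\exp(-n^{1/5})$. Hence
$$\mathbb P(T\le0)\le\exp(-n^{1/5})+\Phi(1-n^{1/10})=o(n^{-2}).$$
On the other hand, $\max_{j\ge1}W_j\le\{2\log(2n)\}^{1/2}$ with probability at least $1/2$. Using $\Phi(-t)\ge ce^{-t^2}$ and $\delta'/(1-\delta')\le2\delta+2/a$,
$$\mathbb P(G\le0)\ge c\exp\{-2\log(2n)\,\delta'/(1-\delta')\}\ge cn^{-4\delta}.$$

(ii) Take $a=n^{3/5}$ and $k=\lfloor\log p/(3\log n)\rfloor$, so that $k\to\infty$. Then $\mathbb P(K_j=k)\ge n^{-2k}/2\ge p^{-2/3}/2$. With probability tending to one, some $j$ has $K_j=k$. The first such $j$ is independent of the Gaussian variables. For this $j$,
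$$T_j\ge\frac{ak-O_{\rm p}(\sqrt n)}{a\sqrt k+O_{\rm p}(\sqrt n)}=\{1-o_{\rm p}(1)\}\sqrt k .$$
Meanwhile, with probability tending to one, $|G|_\infty\le|W_0|+(2\delta'\log p)^{1/2}$. Since $\delta'\le\{1+o(1)\}/(8\log n)$, both claims follow.

(iii) Take $\delta=0$ and $a=\sqrt n$. Then $\mathbb P(G\le0)\to1/2$, all the $V_j$ coincide, and $\sum_jK_j$ is asymptotically Poisson with mean one. Therefore
$$\limsup\mathbb P(T\le0)\le e^{-1}/2+(1-e^{-1})\Phi(-1)<0.3.\qquad\square$$

### 5.5. Proof of Theorem 4

Choose
$$\lambda=\eta^{-1/6},\qquad\lambda_0=\frac{\log(1/\eta)}{12C_2},\qquad\kappa=\frac{8x^2}{\lambda_0}.$$
Thus $C_1=96C_2$. We may assume that $\eta$ is small enough that $\lambda_0\ge2$ and $\lambda\ge3\lambda_0$. By (3),
$$e^{3C_2\lambda_0}\mathcal E\le\eta^{1/4}+C(pL)^4\vartheta .$$
We may also assume $t\le2x$, because $\mathbb P(|G|_\infty>2x)\le\eta$. In what follows, $j$ runs over all $2p$ signed indices.

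For the first inequality, put $u=(t^2+\kappa)^{1/2}\le3x$ and
$$H=\sum_j\{e^{\lambda_0u(S_j-u)}+e^{-\lambda_0u^2}\}.$$
Form $H^+$ as in the proof of Lemma 3, with $\Lambda=3\lambda_0$. By Lemma 1(ii), $|T|_\infty>u$ implies $H^+\ge1/2$. If $|G|_\infty\le t$, then $u(u-t)\ge\kappa/2$ gives
$$\tilde H^+\le4pe^{-\lambda_0\kappa/2}=4pe^{-4x^2}\le1/64 .$$
Lemma 2 now gives the first inequality.

For the second, define $Z_1$ and $Z_2$ as in Section 5.2 with all $u_j=t$. Let $\psi$ be smooth, with
$$I\{s\le\log(2e)\}\le\psi(s)\le I\{s\le\log(2e^2)\},$$
and put $V=\psi(\log Z_2-\log Z_1)$. If $\tilde Z_2\le2e^2\tilde Z_1$, then
$$|G|_\infty\le t+\beta^{-1}\log(4e^2p)\le t+3x/\lambda,$$
and so $|G|_\infty^2\le t^2+21x^2/\lambda\le t^2+\kappa$. Combining this with (9),
$$I(|T|_\infty\le t)\le V+I\{U(Z_2,2)\ge1/2\},\qquad\mathbb E\tilde V\le\mathbb P(|G|_\infty^2\le t^2+\kappa).\tag{10}$$
Lemmas 2 and 3 finish the proof. $\square$

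### 5.6. Proof of Theorem 5

We use Hoeffding's (1952) device of two independent replications. Let $(e_l')$ be a second set of signs, and consider the array $(e_l\xi_l,e_l'\xi_l)$ in $\mathbb R^{2p}$ with target correlation matrix ${\rm diag}(R,R)$. It satisfies (1), and its self-normalized sum is a pair $(T^*,T^{**})$ of bootstrap replicates.

This array has the same $d(\delta)$ as the original one. Its $\eta$ is larger by at most a constant factor. Its $\vartheta$ is no larger, as is seen by averaging $g$ over the signs. Write $F(t)=\mathbb P(|G|_\infty\le t)$, which is continuous, and let $\hat F$ be the distribution function of $|T^*|_\infty$ given the data.

(i) Theorem 1 for the doubled array shows that $\mathbb E\hat F(t)$ and $\mathbb E\hat F(t)^2$ are within $C\bar\rho$ of $F(t)$ and $F(t)^2$, respectively. Hence
$$\mathbb E\{\hat F(t)-F(t)\}^2\le C\bar\rho .$$
Apply Chebyshev's inequality at the $(1-\tau\pm\epsilon)$-quantiles of $F$. It shows that $\hat c$ lies between them except with probability $C\bar\rho/\epsilon^2$. If one of these levels falls outside $(0,1)$, the corresponding bound on the size is trivial. By Theorem 1, the size error is at most $\epsilon+\bar\rho+C\bar\rho/\epsilon^2$. Take $\epsilon=\bar\rho^{1/3}$.

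(ii) Fix a small $\epsilon>0$, and let $c_\epsilon$ be the $(1-\tau-\epsilon)$-quantile of $F$. Then $c_\epsilon\le2x$ eventually. We claim that $\hat c^2\ge c_\epsilon^2-\kappa$ with probability tending to one.

This is trivial if $c_\epsilon^2\le\kappa$. Otherwise take $t^2=c_\epsilon^2-\kappa$, and let $V^*$ and $V^{**}$ be the variable $V$ of (10) for the two replicates. The proofs of Lemmas 2 and 3 do not use the value of $x$, so they apply to the doubled array with the same $\beta$. Lemma 2 gives
$$\mathbb EV^*=\mathbb E\tilde V+o(1),\qquad\mathbb EV^*V^{**}=(\mathbb E\tilde V)^2+o(1).$$
So the conditional mean of $V^*$ given the data is $\mathbb E\tilde V+o_{\rm p}(1)$. By (10) and Lemma 3, $\hat F(t)\le1-\tau-\epsilon+o_{\rm p}(1)$, which proves the claim.

The first inequality of Theorem 4 now gives
$$\mathbb P(|T|_\infty^2>\hat c^2+2\kappa)\le\mathbb P(|T|_\infty^2>c_\epsilon^2+\kappa)+o(1)\le\tau+\epsilon+o(1).$$
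Let $\epsilon\downarrow0$. $\square$
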